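\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm,enumitem,geometry}
\usepackage[round]{natbib}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\renewcommand{\S}{\mathbb S}
\newcommand{\Fcal}{\mathcal F}
\newcommand{\Ccal}{\mathcal C}
\newcommand{\Ecal}{\mathcal E}
\newcommand{\Gcal}{\mathcal G}
\newcommand{\Mcal}{\mathcal M}
\newcommand{\Rcal}{\mathcal R}
\newcommand{\one}{\mathbf 1}
\newcommand{\m}{\mathbf m}
\newcommand{\wt}[1]{\langle #1\rangle}
\newcommand{\loc}{{\rm loc}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Weak existence for stochastic Volterra equations\\ with measurable coefficients and jumps}
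\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove weak existence for stochastic Volterra equations of convolution type with jumps and merely measurable characteristics. Continuity is required only where the diffusion matrix degenerates. This extends Krylov's existence theorem to a class of kernels that contains all fractional kernels and all nonzero completely monotone kernels in $L^p_\loc$, $p>2$. For continuous characteristics we obtain existence for every kernel in $L^p_\loc$, $p\ge2$, with no moment condition on the jumps. The main tool is a Krylov-type estimate for stochastic convolutions with predictable characteristics. It is derived from a Bellman function and a square function bound for a conditional covariance.
\end{abstract}

\tableofcontents

\section{Introduction and main results}

This paper is about the existence of solutions to
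\begin{equation}\label{SVE}
X_t=g_0(t)+\int_{[0,t)}K(t-s)\,dZ_s .
\end{equation}
Here $X$ takes values in $\R^d$, the kernel $K$ is $d\times k$ matrix-valued, and $Z$ is an It\^o semimartingale in $\R^k$ whose characteristics at time $t$ are prescribed functions of $X_t$. Rough volatility models, where $K(t)=t^{H-1/2}$, and intensities of Hawkes processes are of this form.

For stochastic differential equations there are two classical weak existence theorems. Skorokhod's assumes continuous coefficients. Krylov's assumes measurable coefficients and a nondegenerate diffusion matrix \citep[Section~2.6]{K80}. A Volterra counterpart of the first is Theorem~1.2 of \citet{ACLP}, which builds on \citet{ALP}. Besides linear growth, it requires a Sobolev--Slobodeckij bound on $K$, moments of order $2$ and $p$ for the jumps, and continuous characteristics. For Brownian noise, existence has since been proved for non-convolution kernels \citep{PS,AAS} and for distribution-dependent equations \citep{BP}. These results keep the continuity of the coefficients and a regularity condition on the kernel. \citet{Ha} proves weak well-posedness for completely monotone kernels and nondegenerate noise. For $K(t)=t^{H-1/2}$ his diffusion coefficient must be H\"older continuous of order greater than $1/(2H+1)$.

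A counterpart of Krylov's theorem needs absolute continuity of the law of $X$ when nothing is known about the regularity of the volatility. The density results of \citet{Fr} assume H\"older regularity of the volatility. The classical proof rests on the Aleksandrov maximum principle, which is not available for \eqref{SVE}. The closest work concerns kinetic equations, a Markovian case corresponding to $K(t)=(I,tI)^\top$. There, Krylov--Aleksandrov estimates for rough diffusion coefficients were obtained recently by \citet{HZ}, \citet{LMM} and \citet{LMMNSZ}, and we claim no novelty for that case. We know of no earlier existence theorem for \eqref{SVE} with a fractional kernel, $H\in(0,\frac12)$, and a general measurable diffusion coefficient.

We obtain
\begin{itemize}
\itemsep0em
\item existence for continuous characteristics, with no regularity of the kernel and no moments of the jumps;
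\item existence for measurable characteristics, with continuity assumed only where the diffusion matrix degenerates;
\item a uniform absolute continuity estimate for stochastic convolutions.
\end{itemize}

Fix $p\in[2,\infty)$. We write $|\cdot|$ for Euclidean and Frobenius norms and for Lebesgue measure, and $\wt x=1+|x|$. Filtrations satisfy the usual conditions. The data of the problem are
\begin{enumerate}[label={\rm(D\arabic*)}]
\itemsep0em
\item\label{D1} a Borel function $g_0\in L^p_\loc(\R_+,\R^d)$;
\item a Borel kernel $K\in L^p_\loc(\R_+,\R^{d\times k})$;
\item\label{D3} Borel maps $b\colon\R^d\to\R^k$ and $a\colon\R^d\to\S^k_+$, and a Borel family $\nu(x,d\zeta)$ of L\'evy measures on $\R^k$.
\end{enumerate}
Unless stated otherwise, characteristics refer to the truncation $\chi(\zeta)=\zeta\one_{|\zeta|\le1}$. We use the solution concept of \citet{ACLP}.

\begin{definition}
A \emph{weak $L^p$ solution} of \eqref{SVE} is a pair $(X,Z)$ on some filtered probability space such that $X$ is predictable with paths in $L^p_\loc$, $Z$ is an It\^o semimartingale with $Z_0=0$ and differential characteristics $(b(X),a(X),\nu(X,\cdot))$, and \eqref{SVE} holds $\P\otimes dt$-a.e.
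\end{definition}

The stochastic convolution in \eqref{SVE} is denoted by $K*dZ$; see Lemma~\ref{L_conv}. Continuity of the characteristics will be expressed through the symbol
\[
\psi(x,\xi)=i\xi^\top b(x)-\tfrac12\xi^\top a(x)\xi+\int\big(e^{i\xi^\top\zeta}-1-i\xi^\top\chi(\zeta)\big)\nu(x,d\zeta).
\]
For $R\ge1$ let $b_R(x)=b(x)+\int_{1<|\zeta|\le R\wt x}\zeta\,\nu(x,d\zeta)$. Our linear growth condition is
\begin{equation}\label{LG}
\begin{gathered}
\sup_x\bigg(\frac{|b_1(x)|}{\wt x}+\frac{|a(x)|}{\wt x^2}+\int1\wedge\frac{|\zeta|^2}{\wt x^2}\,\nu(x,d\zeta)\bigg)<\infty,\\
\epsilon_R:=\sup_x\nu\big(x,\{|\zeta|>R\wt x\}\big)\to0\quad\text{as }R\to\infty .
\end{gathered}
\end{equation}
It holds, for instance, if $dZ=\sigma(X)dL$ with $\sigma$ of linear growth and $L$ any L\'evy process.

For discontinuous characteristics we need one condition on the kernel near zero. Put
\[
\Sigma(r)=\int_0^rK(w)K(w)^\top dw,\qquad \kappa(r,w)=|\Sigma(r)^{-1/2}K(w)|^2 .
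\]
Whenever $\Sigma(r)$ is invertible, $\int_0^r\kappa(r,w)dw=d$. We call $K$ \emph{admissible} if there are $r_0,\gamma>0$ such that, for $0<r\le r_0$, the matrix $\Sigma(r)$ is invertible and
\begin{equation}\label{adm}
\int_0^r\sup_{w\le v\le r}\kappa(r,v)\,dw\le\gamma .
\end{equation}
Finally, let $U$ be the open set of points that have a neighborhood on which $a\ge\lambda I$ for some $\lambda>0$.

\begin{theorem}\label{T_main}
Let $p\in[2,\infty)$, and let data \ref{D1}--\ref{D3} satisfy \eqref{LG}. Then \eqref{SVE} has a weak $L^p$ solution in each of the following cases:
\begin{enumerate}[label={\rm(\roman*)}]
\itemsep0em
\item\label{cont} for every $\xi$, the function $\psi(\cdot,\xi)$ is continuous;
\item\label{meas} $p>2$, $K$ is admissible, and for every $\xi$ the function $\psi(\cdot,\xi)$ is continuous at each point of $\R^d\setminus U$.
\end{enumerate}
\end{theorem}

If $a$ is locally uniformly positive definite, then \ref{meas} requires no continuity of $b$, $a$ or $\nu$.

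Part \ref{cont} contains Theorem~1.2 of \citet{ACLP}. Their growth condition gives \eqref{LG} by Markov's inequality. Their weak continuity of $|\zeta|^2\nu(x,d\zeta)$, with continuity of the drift and of $a$, gives continuity of $\psi$, because $(e^{i\xi^\top\zeta}-1-i\xi^\top\zeta)/|\zeta|^2$ is bounded and continuous on $\R^k\setminus\{0\}$. Part \ref{cont} also covers stable noise, and kernels such as $t^{-1/2}/\log(e+1/t)$, which violates their kernel condition.

\begin{example}
The following kernels are admissible when locally square integrable.
\begin{enumerate}[label=(\alph*)]
\itemsep0em
\item Diagonal kernels for which each diagonal entry $\phi$ has one of two properties near zero: $|\phi|$ is positive and nonincreasing, or $|\phi(t)|$ is comparable to $t^\beta$ for some $\beta>-\frac12$. This includes fractional, gamma and nonzero completely monotone kernels.
\item Kernels that are continuous at zero, with $K(0)$ of rank $d$.
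\item $K(t)=(t^{\beta_1}I,\dots,t^{\beta_n}I)^\top$ with distinct $\beta_i>-\frac12$. Here $\kappa(r,w)=r^{-1}\kappa(1,w/r)$ by scaling, and $\kappa(1,w)\le c\sum_iw^{2\beta_i}$.
\end{enumerate}
In particular, for every $H>0$ the equation
\[
X_t=x_0+\int_0^t(t-s)^{H-1/2}\big(b(X_s)ds+\sigma(X_s)dW_s\big)
\]
has a weak solution whenever $b$ and $\sigma$ are Borel, have linear growth, and $\sigma\sigma^\top$ is locally uniformly positive definite.
\end{example}

\begin{remark}
The conditions $g_0,K\in L^p_\loc$ in \ref{cont} cannot be weakened. If $Z$ is a Poisson process, they follow from $X\in L^p_\loc$ by considering the events that $Z$ has no jump, or exactly one jump, in a given interval. Continuity outside $U$ cannot simply be dropped either: there is no solution for $K=1$, $g_0=0$, $a=0$, $\nu=0$ and $b=\one_{(-\infty,0]}-\one_{(0,\infty)}$.

We do not know whether admissibility is needed in \ref{meas}; it excludes, for example, $K(t)=e^{-1/t}$. For $p=2$ we obtain \ref{meas} only under an additional growth restriction; see Remark~\ref{R_p2}.
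\end{remark}

Part \ref{meas} rests on the following estimate, in which the characteristics are arbitrary predictable processes.

\begin{theorem}\label{T_Krylov}
Let $K\in L^2_\loc$ be admissible with constants $r_0,\gamma$, and let $q\in(1,2]$ and $\lambda,m>0$. There is a function $\omega$ with $\omega(0+)=0$, depending only on these data, with the following property.

Let $0\le T_0<T_1\le T_0+r_0$. Let $Z$ be an It\^o semimartingale with differential characteristics $(b_t,a_t,\nu_t)$ relative to the truncation $\zeta\mapsto\zeta$, and suppose that
\[
\E\int_{T_0}^{T_1}\Theta_t^q\,dt\le m,\qquad\text{where }\ \Theta_t=|b_t|+|a_t|+\int|\zeta|^2\nu_t(d\zeta).
\]
Let $X=g_0+K*dZ$ with $g_0$ Borel. Then, for all $B\in\Fcal_{T_0}$ and $\delta\in(0,1)$,
\begin{equation}\label{Krylov}
\int_{T_0}^{T_1}\sup_{|A|<\delta}\P(B\cap\{X_t\in A\})\,dt\le16\gamma^2\int_{T_0}^{T_1}\P(B\cap\{a_t\not\ge\lambda I\})\,dt+\omega(\delta).
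\end{equation}
In particular, if $a_t\ge\lambda I$, then $X_t$ has a density for almost every $t\in[T_0,T_1]$.
\end{theorem}

The supremum runs over Borel sets. It is measurable in $t$, since finite unions of rational open balls suffice. ``Almost every'' cannot be improved to ``every'', even for $K=1$ \citep{FK}.

To prove Theorem~\ref{T_Krylov} we view $X_t$ as the terminal value of the semimartingale $M_s=g_0(t)+\int_0^sK(t-u)dZ_u$, and follow $M_s$ together with the conditional covariance $C_s$ of the remaining noise. The same pair appears in the decomposition formula of \citet{Al}. A suitable function of $(M,C)$ is a supermartingale up to an error that is \emph{quadratic} in the fluctuations of $C$. After integration in $t$, a square function inequality controls this error. That square-summable fluctuations yield absolute continuity is in the spirit of Kakutani's theorem and of \citet{FKP}.

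Section~\ref{S_Krylov} carries this out. Section~\ref{S_approx} constructs approximate solutions by Tonelli's delay method and proves tightness. Section~\ref{S_exist} passes to the limit, using the integrated form of \eqref{SVE} and a martingale problem as in \citet{ACLP}. The appendix states the standard results that we use.

\section{A Krylov-type a priori estimate}\label{S_Krylov}

In this section we prove Theorem~\ref{T_Krylov}. We shift time so that the interval is $[0,T]$ with $T\le r_0$. Earlier noise is absorbed into $g_0(t)$, which becomes an $\Fcal_0$-measurable random variable. Constants $c$ depend only on $K,r_0,\gamma,q,m$. Constants $c_L$ may also depend on a parameter $L\ge1\vee(2/\lambda)$, which will be chosen at the end.

Let $\Mcal\phi(t)=\sup_{0<r\le t}r^{-1}\int_{t-r}^t|\phi(u)|du$. The integrand in \eqref{adm} is nonincreasing in $w$. Hence, for $0<w\le r\le t\le T$,
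\begin{equation}\label{kappa}
\kappa(r,w)\le\frac\gamma w,\qquad\int_0^r\kappa(r,v)|\phi(t-v)|\,dv\le\gamma\Mcal\phi(t).
\end{equation}
For $h\in\R^d$ and $H\in\S^d$ define $|h|_r=|\Sigma(r)^{-1/2}h|$ and $|H|_r=|\Sigma(r)^{-1/2}H\Sigma(r)^{-1/2}|$. Let
\[
\Ccal_r=\{C\in\S^d\colon L^{-1}\Sigma(r)\le C\le L\Sigma(r)\}.
\]
We write $\varphi_C$ for the centered Gaussian density with covariance $C$, and $P_Cf=\varphi_C*f$.

\subsection{The Bellman function}

Fix $\delta\in(0,1)$ and an open set $A$ with $|A|<\delta$. By outer regularity it is enough to consider open sets. We first majorize $\one_A$ by a weight, using the iteration of \citet{RdF}.

\begin{lemma}\label{L_weight}
There is a bounded Borel function $f$ with
\[
f\ge1+\delta^{-1/2}\one_A,\qquad\|f-1\|_{L^2}\le2,\qquad P_{\Sigma(r)}f\le c_df\quad(0<r\le r_0),
\]
where $c_d$ depends only on $d$.
\end{lemma}

\begin{proof}
Let $\Gcal\phi=\sup_{0<r\le r_0}P_{\Sigma(r)}|\phi|$. The ellipsoids $E_r=\Sigma(r)^{1/2}B(0,1)$ increase with $r$. For fixed $\theta>0$, Vitali's covering argument therefore gives the weak $(1,1)$ bound $3^d$ for the maximal operator of averages over the sets $\theta E_r$. By interpolation, its norm on $L^2$ is bounded in terms of $d$. The density $\varphi_{\Sigma(r)}$ is a mixture over $\theta$ of the uniform densities on $\theta E_r$, and the mixing law does not depend on $r$. So $\Gcal$ has norm at most some $c'_d\ge1$ on $L^2$. It also does not increase the supremum norm. The function
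\[
f=1+\delta^{-1/2}\sum_{n\ge0}(2c_d')^{-n}\Gcal^n\one_A
\]
has the stated properties with $c_d=2c_d'$.
\end{proof}

For $x\in\R^d$ and positive definite $C$, define the smooth nonnegative function
\[
V(x,C)=P_{C/2}\big(\log P_{C/2}f\big)(x).
\]

\begin{lemma}\label{L_Bellman}
Let $0<r\le r_0$, $C\in\Ccal_r$, $x,h\in\R^d$ and $H\in\S^d$. With all derivatives evaluated at $(x,C)$,
\begin{align}
|DV[h,H]|&\le c_L(|h|_r+|H|_r),\label{B1}\\
\tfrac12D^2V[(h,H),(h,H)]&\le\partial_CV[hh^\top]+c_L|H|_r^2.\label{B2}
\end{align}
If also $C+H\in\Ccal_r$, then $\Rcal=V(x+h,C+H)-V(x,C)-DV[h,H]$ satisfies
\begin{equation}\label{B3}
\Rcal\le\partial_CV[hh^\top]+c_L(|h|_r^3+|H|_r^2)\qquad\text{and}\qquad\Rcal\le c_L(|h|_r+|H|_r^2).
\end{equation}
\end{lemma}

\begin{proof}
After a linear change of variables we may assume $\Sigma(r)=I$, so that $P_If\le c_df$. Write $P=P_{C/2}$, $u=Pf$ and $w=\log u$. Let $n=\lceil L\rceil$. For $j\le6$ we have $|\nabla^j\varphi_{C/2}|\le c_L\varphi_C\le c_L\varphi_{C/2+nI}$. Thus
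\[
|\nabla^ju|\le c_LP(P_I^nf)\le c_Lu .
\]
By the heat equation, $\partial_Cu[H]=\frac14H:\nabla^2u$, where $:$ is the trace inner product. So the derivatives of $w$ in $(x,C)$ of orders one to three are polynomials in the ratios $\nabla^ju/u$, and are bounded by $c_L$. The same bounds follow for $V=Pw$. This proves \eqref{B1}.

Next, $\partial_Cw[H]=\frac14(H:\nabla^2w+\nabla w^\top H\nabla w)$, and hence
\begin{equation}\label{dCV}
\partial_CV[H]=\tfrac12H:\nabla^2V+\tfrac14P(\nabla w^\top H\nabla w).
\end{equation}
Taking $H=hh^\top$ gives
\[
\tfrac12\partial_h^2V=\partial_CV[hh^\top]-\tfrac14P\big((\partial_hw)^2\big).
\]
Now differentiate \eqref{dCV} in the direction $h$ and integrate by parts. With $\varphi=\varphi_{C/2}$,
\[
\partial_h\partial_CV[H]=\frac12\int\partial_hw(y)\Big(H:\nabla^2\varphi(x-y)-\operatorname{div}_y\big(\varphi(x-y)H\nabla w(y)\big)\Big)dy .
\]
The large bracket is at most $c_L|H|(1+|x-y|^2)\varphi(x-y)$ in absolute value. By the Cauchy--Schwarz inequality,
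\[
|\partial_h\partial_CV[H]|\le c_L|H|\,P\big((\partial_hw)^2\big)^{1/2}\le\tfrac14P\big((\partial_hw)^2\big)+c_L|H|^2 .
\]
Since $|\partial_C^2V[H,H]|\le c_L|H|^2$, we obtain \eqref{B2}.

In \eqref{B3} we have $|H|\le c_L$, and $\Ccal_r$ is convex. The first bound follows from Taylor's formula and \eqref{B2}. For the second, use that $V$ is Lipschitz in $x$ and expand in $C$ only.
\end{proof}

\subsection{The conditional covariance}

By Young's inequality, $\int_0^t(1+|K(t-u)|^2)\Theta_udu$ belongs to $L^q(\P)$ for almost every $t\in(0,T)$. We consider only such $t$, and omit from the notation the dependence on $t$ of the processes defined next.

Small jumps must be counted as diffusion, with a threshold that shrinks as $s\uparrow t$. Let $\varrho(r)$ be the smallest element of $2^{\mathbb Z}$ that is at least $r$. For $\ell\in2^{\mathbb Z}$ put
\[
\alpha_u(\ell)=a_u+\int_{|\zeta|^2\le\ell}\zeta\zeta^\top\nu_u(d\zeta),\qquad
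\Gamma^\ell_s=\E\Big[\int_0^tK(t-u)\alpha_u(\ell)K(t-u)^\top du\,\Big|\,\Fcal_s\Big].
\]
Note that $|\alpha_u(\ell)|\le\Theta_u$. For $0\le s<t$ define the c\`adl\`ag process
\[
C_s=\E\Big[\int_s^tK(t-u)\,\alpha_u(\varrho(t-s))\,K(t-u)^\top du\,\Big|\,\Fcal_s\Big].
\]
Its dynamics are
\begin{equation}\label{dC}
dC_s=d\Gamma_s-K(t-s)\,\alpha_s(\varrho(t-s))\,K(t-s)^\top ds-dJ_s .
\end{equation}
Here $\Gamma$ is the martingale on $[0,t)$ with $d\Gamma=d\Gamma^\ell$ on $(t-\ell,t-\ell/2]$. The process $J$ is constant except at the times $s=t-\ell>0$, $\ell\in2^{\mathbb Z}$, where
\[
\Delta J_s=\E\Big[\int_s^tK(t-u)\big(\alpha_u(2\ell)-\alpha_u(\ell)\big)K(t-u)^\top du\,\Big|\,\Fcal_s\Big].
\]
Let
\[
N_s=\int_0^s\Sigma(t-u)^{-1/2}\,d\Gamma_u\,\Sigma(t-u)^{-1/2},
\]
and let $[N]$ be the sum of the quadratic variations of its entries. Finally, put $\Phi(y)=y\wedge y^3$.

\begin{lemma}\label{L_errors}
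There is a measurable function $\Ecal\ge1$ with $\int_0^T\Ecal(t)dt\le c$ that, for almost every $t$, dominates each of
\begin{gather*}
\E\big[[N]_{t-}^{1/2}\big],\qquad\E\sum_{s<t}|\Delta J_s|_{t-s},\qquad\E[\Mcal\Theta(t)],\qquad|\log\det\Sigma(t)|,\\
\E\int_0^t\bigg(\frac{|b_s|}{\sqrt{t-s}}+\int\Phi\Big(\frac{|\zeta|}{\sqrt{t-s}}\Big)\nu_s(d\zeta)\bigg)ds .
\end{gather*}
\end{lemma}

\begin{proof}
We begin with the last four quantities. For $J$,
\[
\E|\Delta J_{t-\ell}|_\ell\le\int_0^\ell\kappa(\ell,w)\,\E\int_{\ell<|\zeta|^2\le2\ell}|\zeta|^2\nu_{t-w}(d\zeta)\,dw .
\]
Integrating over $t\in(\ell,T)$ and summing over $\ell$ gives at most $d\,\E\int_0^T\Theta_udu$. The third quantity is controlled by the maximal inequality in $L^q$. For the fourth, use $\frac d{dr}\log\det\Sigma(r)=\kappa(r,r)\in[0,\gamma/r]$ a.e. For the fifth, use Tonelli's theorem and $\int_0^\infty\Phi(|\zeta|/\sqrt r)dr=4|\zeta|^2$.

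It remains to treat $[N]$. Let $s_j=j/n$ and $d_j=\E[\,\cdot\,|\Fcal_{s_{j+1}}]-\E[\,\cdot\,|\Fcal_{s_j}]$, with jointly measurable versions of conditional expectations. For $s_j<t$ put
\[
\Delta_j(t)=\big|\Gamma^{\varrho(t-s_j)}_{s_{j+1}}-\Gamma^{\varrho(t-s_j)}_{s_j}\big|_{t-s_j},
\]
and put $\Delta_j(t)=0$ otherwise. For each $s<t$ outside a countable set, the Riemann sums $\sum_{s_{j+1}\le s}\Delta_j(t)^2$ converge in probability to $[N]_s$ as $n\to\infty$. By Fatou's lemma it suffices to show, uniformly in $n$, that
\begin{equation}\label{square}
\int_0^T\E\Big[\Big(\sum_j\Delta_j(t)^2\Big)^{q/2}\Big]dt\le c\,\E\int_0^T\Theta_u^q\,du .
\end{equation}

For integers $l\ge0$ define
\[
\beta^l_j(u)=\big|d_j\,\alpha_u\big(2^l\varrho(u-s_j)\big)\big|\,\one_{u>s_j}.
\]
Fix $j$ with $r=t-s_j>0$. Let $I_l$ be the set of $u\in(s_j,t)$ with $\varrho(r)=2^l\varrho(u-s_j)$. These sets partition $(s_j,t)$. Since $d_j\alpha_u=0$ for $u\le s_j$,
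\[
\Delta_j(t)\le\sum_{l\ge0}\int_{I_l}\kappa(r,t-u)\beta_j^l(u)\,du .
\]
Fix $\theta\in(1,q)$, and let $\varepsilon=1-1/\theta$ and $\Mcal_\theta\phi=(\Mcal|\phi|^\theta)^{1/\theta}$. By \eqref{kappa}, the terms with $l\le1$ are at most $\gamma\Mcal_\theta\beta^l_j(t)$. If $l\ge2$ and $u\in I_l$, then $u-s_j\le2^{1-l}r\le r/2$, so $\kappa(r,t-u)\le2\gamma/r$. H\"older's inequality on $I_l$ now gives
\[
\Delta_j(t)\le c\sum_{l\ge0}2^{-\varepsilon l}\Mcal_\theta\beta_j^l(t).
\]
Apply Minkowski's inequality, and then \eqref{FS} with exponents $q/\theta$ and $2/\theta$. With norms in $L^q(\P\otimes dt)$, we get
\[
\Big\|\Big(\sum_j\Delta_j^2\Big)^{1/2}\Big\|_q\le c\sum_{l\ge0}2^{-\varepsilon l}\Big\|\Big(\sum_j(\beta_j^l)^2\Big)^{1/2}\Big\|_q .
\]

Now fix $u$ and $l$. Let $Q_j=\alpha_u(2^l\varrho(u-s_j))$ if $s_j<u$, and $Q_j=0$ otherwise. The matrices $Q_j-Q_{j+1}$ are positive semidefinite, and summation by parts gives
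\[
\sum_jd_jQ_j=\sum_i\E[Q_i-Q_{i+1}\,|\,\Fcal_{s_{i+1}}]-\E[Q_0\,|\,\Fcal_0].
\]
The second inequality in \eqref{Bu}, applied to traces, bounds the $L^q(\P)$ norm of this expression by $c\|\Theta_u\|_q$. The $d_jQ_j$ are martingale differences, so the first inequality in \eqref{Bu} yields
\[
\E\Big[\Big(\sum_j\beta_j^l(u)^2\Big)^{q/2}\Big]\le c\,\E[\Theta_u^q].
\]
This bound does not depend on $l$, and \eqref{square} follows.
\end{proof}

\subsection{Proof of the estimate}

\begin{proof}[Proof of Theorem~\ref{T_Krylov}]
Fix $t$ as above. Let $M_s=g_0(t)+\int_0^sK(t-u)dZ_u$ for $s<t$, so that $M_{t-}=X_t$ a.s.\ for almost every $t$. Define the stopping time
\[
\tau=\inf\{s\in[0,t)\colon C_s\notin\Ccal_{t-s}\text{ or }[N]_s>L\}\wedge t .
\]

\emph{Step 1: the probability of stopping.} Let $\vartheta_u=\one_{\{a_u\not\ge\lambda I\}}$. By \eqref{kappa}, for all $s<t$,
\[
\lambda\big(1-\gamma\E[\Mcal\vartheta(t)|\Fcal_s]\big)\Sigma(t-s)\le C_s\le\gamma\E[\Mcal\Theta(t)|\Fcal_s]\,\Sigma(t-s).
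\]
Since $L\ge2/\lambda$, the event $\tau<t$ implies one of
\[
\sup_s\E[\Mcal\vartheta(t)|\Fcal_s]>\frac1{2\gamma},\qquad\sup_s\E[\Mcal\Theta(t)|\Fcal_s]>\frac L\gamma,\qquad[N]_{t-}>L .
\]
As $B\in\Fcal_0$, Doob's and Markov's inequalities give
\begin{equation}\label{stop}
\P(B\cap\{\tau<t\})\le4\gamma^2\,\E\big[\one_B(\Mcal\vartheta(t))^2\big]+cL^{-1/2}\Ecal(t).
\end{equation}

\emph{Step 2: It\^o's formula.} Let $\Xi=(M,C)$ and work on the event $\{\tau>0\}\in\Fcal_0$. Apply It\^o's formula to $V$ and the process $\Xi$ stopped just before $\tau$. Since $V\ge0$, for $s<t$ we obtain
\begin{equation}\label{Ito}
V(\Xi_s)\one_{s<\tau}\le V(\Xi_0)+\int_{(0,s\wedge\tau]}DV[d\Xi_u]+\frac12\int_0^{s\wedge\tau}D^2V\,d[\Xi]^c_u+\sum_{0<u\le s\wedge\tau}\Rcal_u .
\end{equation}
Derivatives are evaluated at $\Xi_{u-}$, and $C_{u-}\in\Ccal_{t-u}$ for $0<u\le s\wedge\tau$. For $u<\tau$, the term $\Rcal_u$ is the remainder of Lemma~\ref{L_Bellman} with $(h,H)=\Delta\Xi_u$. The last one is $\Rcal_\tau=-DV[\Delta\Xi_\tau]$.

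By Lemma~\ref{L_weight} and $C_0\ge L^{-1}\Sigma(t)$,
\[
V(\Xi_0)\le\log\big(1+2\|\varphi_{C_0/2}\|_{L^2}\big)\le c_L\Ecal(t).
\]
Inequality \eqref{B2} is an inequality between quadratic forms in $(h,H)$. Therefore
\[
\tfrac12D^2V\,d[\Xi]^c_u\le\partial_CV\big[K(t-u)a_uK(t-u)^\top\big]du+c_L\,d[N]^c_u .
\]

For the jumps, put $r=t-u$, $y_u=|\Delta Z_u|/\sqrt r$ and $S_u=\{|\Delta Z_u|^2\le\varrho(r)\}$. Then $|\Delta M_u|_r\le\sqrt\gamma\,y_u$ by \eqref{kappa}. Moreover, $y_u\le\sqrt2$ on $S_u$ and $y_u>1$ off $S_u$. For $u<\tau$ we have $|\Delta C_u|_r\le c_L$, and hence $|\Delta C_u|_r^2\le c_L(|\Delta N_u|^2+|\Delta J_u|_r)$. Use the first bound in \eqref{B3} on $S_u$ and the second off $S_u$. This gives
\[
\Rcal_u\le\partial_CV[\Delta M_u\Delta M_u^\top]\one_{S_u}+c_L\big(\Phi(y_u)+|\Delta J_u|_r+|\Delta N_u|^2\big),\qquad u<\tau .
\]
By \eqref{B1}, the same bound holds at $u=\tau$ with $|\Delta N_u|^2$ replaced by $1+|\Delta N_\tau|$. Note that $[N]_{\tau-}\le L$ and $|\Delta N_\tau|\le[N]_{t-}^{1/2}$.

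We now take expectations in \eqref{Ito}. The integrals against $\Gamma$ and against the martingale part of $M$ have mean zero. Indeed, their integrands are bounded on $[0,s]$, and the integrators are $L^q$ martingales there. The two terms involving $\partial_CV$ in the bounds above have the joint compensator
\[
\int_0^{s\wedge\tau}\partial_CV\big[K(t-u)\,\alpha_u(\varrho(t-u))\,K(t-u)^\top\big]du ,
\]
which cancels the contribution of the $ds$ term in \eqref{dC}. By \eqref{B1} and \eqref{kappa}, the drift of $M$ contributes at most $c_L\int_0^t|b_u|(t-u)^{-1/2}du$, and $J$ contributes at most $c_L\sum_u|\Delta J_u|_{t-u}$. Every remaining term is covered by Lemma~\ref{L_errors}. Thus
\begin{equation}\label{Vbound}
\E\big[V(\Xi_s)\one_{s<\tau}\big]\le c_L\Ecal(t),\qquad s<t .
\end{equation}

\emph{Step 3: conclusion.} By concavity of the logarithm, $V(x,C)\ge\log(1+\delta^{-1/2})P_C\one_A(x)$. On $\{\tau=t,\,X_t\in A\}$ we have $M_s\to X_t$ and $C_s\to0$ as $s\uparrow t$. Since $A$ is open, $P_{C_s}\one_A(M_s)\to1$ on this event. Fatou's lemma and \eqref{Vbound} give
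\[
\P(\tau=t,\,X_t\in A)\le\frac{c_L\Ecal(t)}{\log(1/\delta)} .
\]
Add \eqref{stop}, take the supremum over $A$, and integrate in $t$, using $\|\Mcal\vartheta\|_{L^2}^2\le4\|\vartheta\|_{L^2}^2$. This proves \eqref{Krylov} with
\[
\omega(\delta)=\inf_L\Big(cL^{-1/2}+\frac{c_L}{\log(1/\delta)}\Big),
\]
which tends to zero as $\delta\downarrow0$.

Finally, suppose $a_t\ge\lambda I$ and take $B=\Omega$. The integrand on the left of \eqref{Krylov} is monotone in $\delta$, so it tends to zero for almost every $t$. For such $t$ the law of $X_t$ is absolutely continuous.
\end{proof}

\section{Approximation and tightness}\label{S_approx}

From now on the data satisfy \ref{D1}--\ref{D3} and \eqref{LG}. This section uses neither continuity nor admissibility. It follows from \eqref{LG} that
\begin{equation}\label{quad}
|b(x)|+|a(x)|+\int1\wedge|\zeta|^2\,\nu(x,d\zeta)\le c\wt x^2,\qquad|\psi(x,\xi)|\le c_\xi\wt x^2,
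\end{equation}
and that, for $R\ge1$ and $j\in\{2,p\}$,
\begin{equation}\label{trunc}
|b_R(x)|\le c_R\wt x,\qquad\int_{|\zeta|\le R\wt x}|\zeta|^j\nu(x,d\zeta)\le c_R\wt x^j .
\end{equation}

Take a space that carries a Brownian motion in $\R^k$ and a Poisson random measure on $\R_+\times\R$ with Lebesgue intensity. Away from the origin, $\nu(x,\cdot)$ is the image of Lebesgue measure under a map that is jointly Borel; see \citet[Section~2.1]{JP}. Let $Y$ be predictable with paths in $L^2_\loc$. By \eqref{quad}, stochastic integration against these two noises produces an It\^o semimartingale with characteristics $(b(Y),a(Y),\nu(Y,\cdot))$.

Working successively on intervals of length $1/n$ and using Lemma~\ref{L_conv}, we therefore obtain processes with
\[
X^n=g_0+K*dZ^n,\qquad Y^n_t=X^n_{t-1/n}\one_{t>1/n},
\]
where $Z^n_0=0$ and $Z^n$ has characteristics $(b(Y^n),a(Y^n),\nu(Y^n,\cdot))$. Neither the kernel nor the coefficients have been smoothed.

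To deal with large jumps, fix $T>0$ and $R\ge1$, and let
\[
\rho=\inf\{s\colon|\Delta Z^n_s|>R\wt{Y^n_s}\}.
\]
Compensation gives $\P(\rho\le T)\le T\epsilon_R$. Let $\tilde Z^n$ be $Z^n$ stopped just before $\rho$, and let $\tilde X^n=g_0+K*d\tilde Z^n$. Then $\tilde X^n=X^n$ on $[0,\rho]$. Relative to the truncation $\zeta\mapsto\zeta$, the characteristics of $\tilde Z^n$ are
\begin{equation}\label{tildechar}
\one_{s\le\rho}\Big(b_R(Y^n_s),\ a(Y^n_s),\ \one_{|\zeta|\le R\wt{Y^n_s}}\nu(Y^n_s,d\zeta)\Big).
\end{equation}

\begin{lemma}\label{L_moment}
There is a constant $c$, depending on $T$ and $R$ but not on $n$, such that for every $G\in L^p(0,T)$,
\[
\E\int_0^{T\wedge\rho}\wt{Y^n_s}^pds\le c,\qquad\E\|G*d\tilde Z^n\|^p_{L^p(0,T)}\le c\|G\|^p_{L^p(0,T)} .
\]
\end{lemma}

\begin{proof}
Let $\phi(s)=\E[\wt{Y^n_s}^p\one_{s\le\rho}]$. By \eqref{trunc}, \eqref{Kunita} and Jensen's inequality,
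\begin{equation}\label{Gbound}
\E|(G*d\tilde Z^n)_t|^p\le c\,(|G|^p*\phi)(t)\qquad\text{for a.e.\ }t\le T.
\end{equation}
Hence $\phi\le1$ on $[0,1/n]$, and
\[
\phi(t+1/n)\le c\big(1+|g_0(t)|^p+(|K|^p*\phi)(t)\big)\qquad\text{for a.e.\ }t\le T.
\]
Induction over intervals of length $1/n$ shows that $\phi\in L^1(0,T)$. For $\beta>0$, the finite number $I_\beta=\int_0^Te^{-\beta t}\phi(t)dt$ thus satisfies
\[
I_\beta\le c+cI_\beta\int_0^Te^{-\beta t}|K(t)|^pdt .
\]
For large $\beta$, independent of $n$, the last term is at most $I_\beta/2$. This gives the first claim. The second follows by integrating \eqref{Gbound}.
\end{proof}

Let $\mathbb D$ denote the Skorokhod space of c\`adl\`ag paths in $\R^k$.

\begin{lemma}\label{L_tight}
The sequence $(X^n,Z^n)$ is tight in $L^p_\loc\times\mathbb D$, and $Y^n-X^n\to0$ in $L^p_\loc$ in probability.
\end{lemma}

\begin{proof}
Let $G\in C_c^\infty(0,\infty)$ be matrix-valued. Then $G*d\tilde Z^n=\int_0^\cdot(G'*d\tilde Z^n)_sds$. By Lemma~\ref{L_moment}, the $W^{1,p}(0,T)$ norms of these processes have bounded $p$th moments, so the processes are tight in $L^p(0,T)$. On $\{\rho>T\}$ we have
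\[
X^n=g_0+G*d\tilde Z^n+(K-G)*d\tilde Z^n\qquad\text{on }[0,T].
\]
Given $\varepsilon>0$, first choose $R$ large and then $G$ close to $K$ in $L^p(0,T)$. By Lemma~\ref{L_moment}, there is a compact set in $L^p(0,T)$ such that each $X^n$ lies within $\varepsilon$ of it with probability at least $1-\varepsilon$. As $L^p(0,T)$ is complete, $(X^n)$ is tight. Small shifts converge to the identity uniformly on compact subsets of $L^p(0,T)$. Hence $Y^n-X^n\to0$ in probability, and $(Y^n)$ is tight as well.

For $Z^n$ we use Aldous' criterion \citep[Theorem~VI.4.5]{JS}. Since $\epsilon_R\to0$, it is enough to check its two conditions for $\tilde Z^n$ with $R$ fixed. Lemma~\ref{L_moment} and Doob's inequality bound $\E\sup_{t\le T}|\tilde Z^n_t|^2$ uniformly in $n$. For stopping times $S\le S'\le(S+\delta)\wedge T$ and $\eta\in(0,1)$, Lenglart's inequality gives
\[
\P\big(|\tilde Z^n_{S'}-\tilde Z^n_S|>\varepsilon\big)\le\frac{c\eta}{\varepsilon^2}+\P\Big(\int_S^{S'}\wt{Y^n_s}^2ds>\eta\Big).
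\]
The last term tends to zero with $\delta$, uniformly in $n,S,S'$. Indeed, $(Y^n)$ is tight in $L^2(0,T)$, and the functions $\wt{y(\cdot)}^2$ are uniformly integrable as $y$ ranges over a compact subset of that space.
\end{proof}

\section{Existence of weak $L^p$ solutions}\label{S_exist}

Fix $T>0$ and write $\m=\P\otimes dt$ on $\Omega\times[0,T]$. We first apply Theorem~\ref{T_Krylov} to the approximations. Their paths may be unbounded on every interval, so we cannot localize in $U$ by an exit time. The event $B$ in \eqref{Krylov} is used instead.

\begin{lemma}\label{L_ac}
Suppose $p>2$ and $K$ is admissible. For every open ball $O$ whose closure lies in $U$,
\[
\lim_{\delta\downarrow0}\ \sup_{A\subset O,\ |A|<\delta}\ \limsup_{n\to\infty}\ \m(Y^n\in A)=0 .
\]
\end{lemma}

\begin{proof}
Since $\m(Y^n\in A)\le1/n+\m(X^n\in A)$, we may consider $X^n$. By compactness there are $\varepsilon,\lambda>0$ such that $a(x)\ge\lambda I$ whenever $\operatorname{dist}(x,O)\le2\varepsilon$.

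Let $h\le r_0$ with $T/h$ an integer, and let $I_i=(ih,(i+1)h]$. On $I_i$, let $\bar X^n$ be the average of $X^n$ over $I_{i-1}$, with $\bar X^n=0$ on $I_0$. These averaging operators converge to the identity uniformly on compact subsets of $L^p(0,T)$. So Lemma~\ref{L_tight} gives
\[
\eta(h):=\limsup_{n\to\infty}\m\big(|\bar X^n-X^n|\vee|\bar X^n-Y^n|>\varepsilon\big)\to0\qquad(h\to0).
\]
Let $B_i\in\Fcal_{ih}$ be the event that the value of $\bar X^n$ on $I_i$ is within distance $\varepsilon$ of $O$. Suppose $t\in I_i$, $t\le\rho$ and $|\bar X^n_t-X^n_t|\vee|\bar X^n_t-Y^n_t|\le\varepsilon$. Then two implications hold:
\begin{itemize}
\itemsep0em
\item if $X^n_t\in A\subset O$, then $B_i$ occurs and $\tilde X^n_t\in A$;
\item if $B_i$ occurs, then the diffusion matrix of $\tilde Z^n$ at time $t$ is at least $\lambda I$.
\end{itemize}

By \eqref{trunc} and \eqref{tildechar}, the process $\Theta$ associated with $\tilde Z^n$ is at most $c_R\wt{Y^n_s}^2\one_{s\le\rho}$. By Lemma~\ref{L_moment}, Theorem~\ref{T_Krylov} applies on each $I_i$ with $q=2\wedge(p/2)$ and a modulus $\omega_R$ that does not depend on $n$. Summing \eqref{Krylov} over $i$, with $B=B_i$, gives for $A\subset O$ and $|A|<\delta$
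\[
\limsup_{n\to\infty}\m(X^n\in A)\le(1+16\gamma^2)\big(T^2\epsilon_R+\eta(h)\big)+\frac Th\,\omega_R(\delta).
\]
Let $\delta\to0$, then $h\to0$, and then $R\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T_main}]
By Lemma~\ref{L_tight} and Skorokhod's representation theorem, we may pass to a subsequence and assume that
\[
(X^n,Y^n,Z^n)\to(X,X,Z)\qquad\text{a.s.\ in }L^p_\loc\times L^p_\loc\times\mathbb D .
\]
Then $Z_0=0$, and $Z^n\to Z$ almost everywhere and locally boundedly. The identity of Lemma~\ref{L_conv} therefore passes to the limit:
\begin{equation}\label{integrated}
\int_0^tX_sds=\int_0^tg_0(s)ds+(K*Z)_t,\qquad t\ge0 .
\end{equation}
We use the usual augmentation of the filtration generated by $Z$. Backward difference quotients in \eqref{integrated} provide a predictable representative of $X$.

\emph{Step 1: convergence of the symbols.} Fix $\xi$ and write $\psi=\psi(\cdot,\xi)$. We claim that $\psi(Y^n)\to\psi(X)$ in $\m$-measure. Since $Y^n\to X$ in measure, this holds on the set where $X$ is a continuity point of $\psi$. That settles case \ref{cont}. In case \ref{meas} it remains to consider $\{X\in O\}$ for a ball $O$ as in Lemma~\ref{L_ac}, because countably many such balls cover $U$.

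Given $\delta>0$, the theorems of Lusin and Tietze provide an open set $A\subset O$ with $|A|<\delta$ and a continuous function that equals $\psi$ on $O\setminus A$. As $A$ is open, $\m(X\in A)\le\liminf_n\m(Y^n\in A)$. As $O$ is open, $\m(X\in O,\,Y^n\notin O)\to0$. Thus, for every $\varepsilon>0$,
\[
\limsup_{n\to\infty}\m\big(X\in O,\ |\psi(Y^n)-\psi(X)|>\varepsilon\big)\le2\limsup_{n\to\infty}\m(Y^n\in A).
\]
By Lemma~\ref{L_ac}, which concerns only the laws of the $Y^n$, the right-hand side tends to zero with $\delta$. This proves the claim.

We also have $|\psi(Y^n)|\le c_\xi\wt{Y^n}^2$, and $\wt{Y^n}^2\to\wt X^2$ in $L^1(0,T)$ a.s. By Vitali's convergence theorem, $\psi(Y^n)\to\psi(X)$ in $L^1(0,T)$ in probability, for every $T$.

\emph{Step 2: the characteristics of $Z$.} Put $\Lambda^n_t=\int_0^t\wt{Y^n_s}^2ds$ and
\[
\Pi^n_t=e^{i\xi^\top Z^n_t-\Lambda^n_t}-\int_0^te^{i\xi^\top Z^n_s-\Lambda^n_s}\big(\psi(Y^n_s)-\wt{Y^n_s}^2\big)ds .
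\]
Define $\Lambda$ and $\Pi$ in the same way from $(X,Z)$. On the original space, $\Pi^n$ is a local martingale by It\^o's formula. By \eqref{quad} it is bounded by $2+c_\xi$, so it is a martingale. Consequently,
\[
\E\big[(\Pi^n_t-\Pi^n_s)F(Z^n_{t_1},\dots,Z^n_{t_l})\big]=0
\]
for $t_1,\dots,t_l\le s<t$ and bounded continuous $F$.

By Step~1, $\Pi^n_t\to\Pi_t$ in probability unless $t$ is one of the countably many fixed jump times of $Z$. Bounded convergence and right-continuity show that $\Pi$ is a martingale. Therefore
\[
\int_0^te^{\Lambda_s}d\Pi_s=e^{i\xi^\top Z_t}-1-\int_0^te^{i\xi^\top Z_s}\psi(X_s,\xi)\,ds
\]
is a local martingale for every $\xi$. By the criterion recalled in the appendix, $Z$ is an It\^o semimartingale with characteristics $(b(X),a(X),\nu(X,\cdot))$. Finally, \eqref{integrated} and Lemma~\ref{L_conv} give $X=g_0+K*dZ$, $\P\otimes dt$-a.e.
\end{proof}

\begin{remark}\label{R_p2}
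The assumption $p>2$ was used only to bound $\E\int\Theta^q$ for some $q>1$ in Lemma~\ref{L_ac}. Hence Theorem~\ref{T_main}\ref{meas} also holds for $p=2$ if $|a(x)|+\int|\zeta|^2\nu(x,d\zeta)\le c\wt x^\theta$ for some $\theta<2$. In that case take $q=2/(\theta\vee1)$.
\end{remark}

\appendix
\section{Auxiliary results}

The first lemma is a variant of Lemmas~3.2 and~A.3 of \citet{ACLP}.

\begin{lemma}\label{L_conv}
Let $p\ge2$ and $K\in L^p_\loc$, and let $Z$ be an It\^o semimartingale with $Z_0=0$. Then $\int_{[0,t)}K(t-s)dZ_s$ is defined for almost every $t$. It has a predictable version $K*dZ$, with paths in $L^p_\loc$, whose value at time $t$ depends only on the path of $Z$ on $[0,t)$. Moreover,
\[
\int_0^t(K*dZ)_s\,ds=(K*Z)_t:=\int_0^tK(t-s)Z_s\,ds .
\]
\end{lemma}

\begin{proof}
Write $Z=Z'+Z''$, where $Z'$ has finite variation and $Z''$ is a local martingale with bounded jumps. By stopping, assume that $[Z'']_T$ is bounded. Young's inequality and the Burkholder--Davis--Gundy inequality give, with norms on $(0,T)$,
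\[
\|K*dZ'\|_p\le\|K\|_p\operatorname{Var}_T(Z'),\qquad
\E\|K*dZ''\|_p^p\le c\,\E\big\||K|^2*d[Z'']\big\|_{p/2}^{p/2}\le c\|K\|_p^p\,\E\big[[Z'']_T^{p/2}\big].
\]
The same computation shows that the integrals exist for almost every $t$. For smooth $K$ the identity is an integration by parts, and these bounds extend it to all $K$. As the version, take the limit of $n((K*Z)_t-(K*Z)_{(t-1/n)^+})$ where it exists, and zero elsewhere.
\end{proof}

We also use the following published results.

\emph{Maximal inequalities.} For $\pi,\theta\in(1,\infty)$, the one-sided Hardy--Littlewood inequality states that $\|\Mcal\phi\|_{L^\pi}\le\frac\pi{\pi-1}\|\phi\|_{L^\pi}$. By \citet{FS},
\begin{equation}\label{FS}
\Big\|\Big(\sum_j(\Mcal\phi_j)^\theta\Big)^{1/\theta}\Big\|_{L^\pi}\le c_{\pi,\theta}\Big\|\Big(\sum_j|\phi_j|^\theta\Big)^{1/\theta}\Big\|_{L^\pi}.
\end{equation}

\emph{Martingale inequalities.} Let $q\in(1,\infty)$. For martingale differences $\xi_j$, nonnegative random variables $\eta_j$ and increasing $\sigma$-fields $\Fcal_j$,
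\begin{equation}\label{Bu}
\Big\|\Big(\sum_j|\xi_j|^2\Big)^{1/2}\Big\|_q\le c_q\Big\|\sum_j\xi_j\Big\|_q,\qquad\Big\|\sum_j\E[\eta_j|\Fcal_j]\Big\|_q\le q\Big\|\sum_j\eta_j\Big\|_q ;
\end{equation}
see \citet{Bu}. The second inequality is the dual of Doob's. If $M$ is a local martingale with $M_0=0$, diffusion characteristic $a_s$ and jump compensator $\nu_s(d\zeta)ds$, then for $p\ge2$
\begin{equation}\label{Kunita}
\E|M_t|^p\le c\,\E\bigg[\Big(\int_0^t\Big(|a_s|+\int|\zeta|^2\nu_s(d\zeta)\Big)ds\Big)^{p/2}+\int_0^t\!\!\int|\zeta|^p\nu_s(d\zeta)ds\bigg].
\end{equation}
This combines the Burkholder--Davis--Gundy inequality with the inequality for purely discontinuous martingales in \citet{MR}.

\emph{Identification of characteristics.} Let $Z$ be c\`adl\`ag and adapted, and let $X$ be predictable with paths in $L^2_\loc$. Assume \eqref{quad}. Then $Z$ is a semimartingale with differential characteristics $(b(X),a(X),\nu(X,\cdot))$ if and only if $e^{i\xi^\top Z}-\int_0^\cdot e^{i\xi^\top Z_s}\psi(X_s,\xi)ds$ is a local martingale for every $\xi\in\R^k$ \citep[Theorem~II.2.42]{JS}.

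\end{document}
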